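\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\vare}{\varepsilon}

\title{Ordered forests and pure pairs:\\ the power of the logarithm is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex ordered graph containing neither a fixed ordered forest $T$ nor its complement as an induced subgraph. Scott, Seymour and Spirkl proved that $G$ has two sets of $n^{1-o(1)}$ vertices that are complete or anticomplete to each other. Fox showed that one cannot ask for more than $O(n/\log n)$, and Pach and Tomon showed that Fox's bound is correct when $T$ is a monotone path.

We show that it is not correct in general, and neither is any other fixed power of $\log n$. For every $c$ there is an ordered path $T$ for which sets of size $n/(\log n)^c$ need not exist, even when $G$ is triangle-free. For the type of forest underlying our examples, we prove conversely that some power of $\log n$ suffices in triangle-free graphs. This uses a polynomial Ramsey theorem for the triangle inequality.
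\end{abstract}

\section{Introduction}

Graphs here are finite and simple, and logarithms are to base two. An {\em ordered graph} is a graph with a linear order on its vertices. An ordered graph $G$ {\em contains} $T$ if there is an order-preserving isomorphism from $T$ to an induced subgraph of $G$; if not, $G$ is {\em $T$-free}. The complement $\overline{T}$ has the same order as $T$. Disjoint sets $X,Y\subseteq V(G)$ form a {\em complete pair} if all edges between them are present, an {\em anticomplete pair} if none are, and a {\em pure pair} in either case. The {\em size} of the pair is $\min(|X|,|Y|)$.

For unordered graphs, excluding a forest and its complement forces a pure pair of linear size~\cite{pure1}. For ordered graphs this fails already for paths. An ordered path is {\em monotone} if its vertices increase along the path. Fox~\cite{fox} proved:

\begin{thm}\label{fox}
There are $n$-vertex ordered graphs that do not contain the monotone path with three vertices, and in which every pure pair has size $O(n/\log n)$.
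\end{thm}

These graphs exclude both $T$ and $\overline{T}$ for most ordered forests $T$, including all monotone paths with at least five vertices. Pach and Tomon~\cite{pt1} showed that for monotone paths nothing more is lost (see~\cite{pure6} for this form of their result):

\begin{thm}\label{pt}
If $P$ is a monotone path, then every $n$-vertex ordered graph that is $P$-free and $\overline{P}$-free has a pure pair of size $\Omega(n/\log n)$.
\end{thm}

For general forests, Scott, Seymour and Spirkl~\cite{pure6} proved:

\begin{thm}\label{sss}
If $T$ is an ordered forest, then every $n$-vertex ordered graph that is $T$-free and $\overline{T}$-free has a pure pair of size $n^{1-o(1)}$.
\end{thm}

As far as we know, \ref{fox} has remained the best construction for every forest. Does \ref{pt} hold for all ordered forests? If not, is there at least an absolute constant $c$ such that \ref{sss} holds with the bound $\Omega_T(n/(\log n)^c)$? Our main result answers both questions in the negative.

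\begin{thm}\label{main}
For every integer $b\ge 2$ there is an ordered forest $T$ with $18b$ vertices, each component a path with at most four vertices, with the following property. For all $c<\log_3 b$ and $\vare>0$, and all sufficiently large $n$, there is a triangle-free $T$-free ordered graph with $n$ vertices, with maximum degree at most $n^\vare$, and with no pure pair of size at least $n/(\log n)^c$.
\end{thm}

These graphs are also $\overline{T}$-free, because $\overline{T}$ has a triangle. By linking the components of $T$ through new vertices, we obtain an ordered path that contains $T$. Consequently:

\begin{thm}\label{path}
For every $c>0$ there is an ordered path $P$ with $O(3^c)$ vertices such that, for all large $n$, some $n$-vertex ordered graph is $P$-free and $\overline{P}$-free and has no pure pair of size at least $n/(\log n)^c$.
\end{thm}

Two earlier constructions should be compared with this. Pach and Tomon~\cite{pt2} found ordered graphs that exclude a four-vertex tree, have maximum degree at most $\vare n$, and have no anticomplete pair of size $n^{1-\delta}$, where $\delta>0$ depends on $\vare$. That result controls neither complete pairs nor the complement of the tree. Kor\'andi and Tomon~\cite{kt} found unions of $r$ comparability graphs whose pure pairs have size $O(n/(\log n)^r)$; there no forest is excluded.

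It remains possible that \ref{sss} holds with the bound $n/(\log n)^c$ where $c$ depends on $T$. We have not been able to prove this in general. We can prove it in the setting of \ref{main}:

\begin{thm}\label{upper}
Let $T$ be an ordered forest with $k\ge 3$ vertices, in which every component is a star or a path with at most four vertices. There exists $\vare>0$ such that every triangle-free $T$-free ordered graph with $n\ge 3$ vertices has an anticomplete pair of size at least $\vare n/(\log n)^{5k^2}$.
\end{thm}

Thus, for the worst $k$-vertex forest of this type, the loss is a power of $\log n$, with exponent between $\log_3 k-O(1)$ and $5k^2$. If the components are smaller we can allow triangles, provided that the graph is sparse:

\begin{thm}\label{sparse}
Let $T$ be an ordered forest with $k\ge 3$ vertices, in which every component has at most three vertices. There exists $\vare>0$ such that every $T$-free ordered graph with $n\ge 3$ vertices has either a vertex of degree at least $\vare n/(\log n)^{5k^2}$, or an anticomplete pair of at least that size.
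\end{thm}

Here too the exponent must grow with $k$, as we show in \ref{main2}. In both theorems the components may be ordered and interleaved arbitrarily.

The proofs of \ref{upper} and \ref{sparse} rest on a Ramsey theorem that may be useful elsewhere. Let $r$ assign a real number to each unordered pair of elements of a set $S$. We say that $A\subseteq S$ is {\em metric} if $r(x,z)<r(x,y)+r(y,z)$ for all distinct $x,y,z\in A$.

\begin{thm}\label{metric}
Let $k\ge 3$ be an integer and let $M\ge 1$. If $S$ is finite, $|S|\ge (2M)^{k^2}$, and $r$ takes values in $[1,M]$, then $S$ has a metric subset of cardinality $k$.
\end{thm}

We give the construction in the next section. Then we prove \ref{metric}, and in the last section we deduce \ref{upper} and \ref{sparse}.

\section{The construction}

As in Fox's construction~\cite{fox}, we take many copies of the vertex set of an expander, and join vertices in different copies when they are close in the expander. For Fox, the permitted distance increases as the copies move apart in the order. We do the opposite: we place the copies at the leaves of a $b$-ary tree, and permit larger distances between copies that are closer in the tree. Each new level of the tree then multiplies the number of copies by $b$, but multiplies the distances only by three.

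The expander comes from the deletion argument of Erd\H{o}s~\cite{erdos}.

\begin{thm}\label{expander}
Let $m\ge 2$ and $g\ge 3$ be integers, let $\Delta=288m^2$, and let $N\ge \Delta^g$ be an integer. There is a graph $F$ with $N$ vertices such that
\begin{itemize}
\item $F$ has maximum degree at most $\Delta$, and no cycle of length at most $g$; and
\item for all $X,Y\subseteq V(F)$ with $|X|,|Y|\ge N/m$, not necessarily disjoint, some vertex of $X$ has a neighbour in $Y$.
\end{itemize}
\end{thm}
\Proof
Let $d=36m^2$, and take a random graph on $2N$ vertices with edge probability $d/N$. The expected number of vertices of degree more than $8d=\Delta$ is at most $N/2$. The expected number of cycles of length at most $g$ is at most $2(2d)^g\le N/4$. So with probability at least $1/4$, these two numbers sum to at most $N$.

Let $s=\lfloor N/(2m)\rfloor\ge N/(3m)$. The probability that there is an anticomplete pair of size $s$ is at most
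$$2^{4N}e^{-ds^2/N}\le 16^Ne^{-4N}<1/4.$$
Hence some outcome has no such pair, and can be made to satisfy the first bullet by deleting exactly $N$ vertices. The second bullet follows, because any two sets of cardinality at least $2s$ have disjoint subsets of cardinality $s$. This proves \ref{expander}.~\bbox

Next we define the forest $T_b$. Its vertex set is the union of seven intervals, in the order
$$H_0<Z_1<H_1<Z_2<H_2<Z_3<H_3.$$
We call $Z_1,Z_2,Z_3$ the {\em zones}. Each zone is divided into $b$ consecutive {\em groups} of four vertices. For each group $p<x<y<q$ we take two further vertices $u,v$, used for that group only, and the four edges $xy,pu,uv,vq$. We place
\begin{itemize}
\item $u\in H_2$ and $v\in H_3$, if the group is in $Z_1$;
\item $u\in H_0$ and $v\in H_3$, if the group is in $Z_2$; and
\item $u\in H_1$ and $v\in H_0$, if the group is in $Z_3$.
\end{itemize}
The order within each $H_i$ is arbitrary. Thus $T_b$ has $18b$ vertices, and its components are paths with two or four vertices. The reason for this placement is that each of the pairs $pu,uv,vq,uq$ has an entire zone between its ends.

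Let $T_b'$ be obtained from $T_b$ by deleting $v$ and adding the edge $uq$, for every group. Its components have at most three vertices. The following contains \ref{main}.

\begin{thm}\label{main2}
Let $b\ge 2$ be an integer, let $c<\log_3 b$, and let $\vare>0$. For all sufficiently large $n$ there are $n$-vertex ordered graphs $G,G'$, each with maximum degree at most $n^\vare$ and with no pure pair of size at least $n/(\log n)^c$, such that $G$ is triangle-free and $T_b$-free, and $G'$ is $T_b'$-free.
\end{thm}
\Proof
Let $h$ be the largest integer with $3^h\le \log n/(\log\log n)^2$, and let
$$g=3^h,\qquad m=b^h,\qquad \Delta=288m^2,\qquad N=\lceil n/m\rceil.$$
Then $m=(\log n)^{\log_3 b-o(1)}$. Since $\log \Delta=O(\log\log n)$, we have $\Delta^g=n^{o(1)}$. So for large $n$ there is a graph $F$ as in \ref{expander}. We will construct graphs with $mN\ge n$ vertices; surplus vertices can then be deleted.

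Order $I=\{1,\ldots,b\}^h$ lexicographically. Both $G$ and $G'$ have vertex set $I\times V(F)$. If $w=(i,z)$, we call $i$ the {\em address} of $w$ and $z$ its {\em image}. We order the vertices by address, breaking ties arbitrarily. Let $\ell(w,w')$ be the length of the longest common prefix of the addresses of $w,w'$. Observe that
$$\ell(w_1,w_4)\le \ell(w_2,w_3)\quad\text{whenever } w_1\le w_2\le w_3\le w_4.\eqno{(*)}$$

Vertices with the same address are nonadjacent in both graphs. Vertices $w,w'$ with different addresses are adjacent in $G'$ if their images are joined by a walk of $F$ of length at most $3^{\ell(w,w')}$. They are adjacent in $G$ if there is such a walk of odd length.

\medskip\noindent
(1) {\em $G$ is triangle-free, and $G,G'$ have maximum degree $n^{o(1)}$.}

\medskip\noindent
Every edge corresponds to a walk of length at most $3^{h-1}$. A triangle of $G$ would therefore give a closed walk of $F$ of odd length at most $g$, and hence a cycle of length at most $g$, which is impossible. Every degree in either graph is at most $m\Delta^g=n^{o(1)}$. This proves (1).

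\medskip\noindent
(2) {\em Neither graph has a pure pair of size at least $n/(\log n)^c$.}

\medskip\noindent
There is no such complete pair, by (1). Since $2N\le n/(\log n)^c$ for large $n$, it suffices to find an edge of $G$ between any two disjoint sets $X,Y$ of cardinality at least $2N$.

Call an address {\em heavy} for $X$ if it is the address of at least $N/m$ vertices of $X$. At least two addresses are heavy for $X$, since otherwise $|X|\le N+(m-1)N/m<2N$. The same holds for $Y$. So there are distinct addresses $i,j$, heavy for $X,Y$ respectively. By \ref{expander} there is an edge $zz'$ of $F$ with $(i,z)\in X$ and $(j,z')\in Y$, and these two vertices are adjacent in $G$. This proves (2).

\medskip\noindent
(3) {\em $G$ is $T_b$-free, and $G'$ is $T_b'$-free.}

\medskip\noindent
Suppose that $T_b$ is an induced ordered subgraph of $G$. In every group $p<x<y<q$, the adjacent vertices $x,y$ have different addresses, and therefore so do $p,q$.

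Define the {\em depth} of a zone to be $\ell(w,w')$, where $w,w'$ are its first and last vertices. Let $Z$ be a zone of maximum depth, say $\lambda$; thus $\lambda<h$. The addresses of the vertices in $Z$ agree in their first $\lambda$ terms, and so their next term is nondecreasing along $Z$. This term can increase at most $b-1$ times, while $Z$ has $b$ groups. Hence some group $p<x<y<q$ of $Z$ satisfies $\ell(p,q)\ge \lambda+1$.

Let $u,v$ be the two further vertices for this group. Each of $pu,uv,vq$ has a zone between its ends. By $(*)$ and the choice of $Z$, it follows that
$$\ell(p,u),\ \ell(u,v),\ \ell(v,q)\le \lambda.$$
So these edges correspond to three walks of $F$, each of odd length at most $3^\lambda$. Their concatenation joins the images of $p,q$, and has odd length at most $3^{\lambda+1}\le 3^{\ell(p,q)}$. Thus $p,q$ are adjacent in $G$, a contradiction.

For $T_b'$ and $G'$ we choose the group in the same way. The edges $pu,uq$ give a walk of length at most $2\cdot 3^\lambda$ between the images of $p,q$, and again $p,q$ are adjacent. This proves (3).

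\medskip
Together, (1), (2) and (3) prove \ref{main2}.~\bbox

\section{Finding a metric subset}

In this section we prove \ref{metric}. If we colour each pair by the integer part of $\log r$, then every monochromatic set is metric. But the usual bound for multicolour Ramsey numbers then needs $M^{O(k\log\log M)}$ elements, which is too many for us.

We still use the pivoting method of Erd\H{o}s and Szekeres~\cite{es}, but we allow a pivot found at one scale to serve at smaller scales as well. For this we must know its values more precisely, and the cost of the extra precision is charged to the scales that benefit. The bookkeeping resembles patience sorting. (Polynomial bounds for a different pattern of inequalities were proved by Gishboliner, Jin and Sudakov~\cite{gjs}.)

\bigskip
\noindent{\bf Proof of \ref{metric}.}\ \
Suppose that no $k$-element set is metric, and let $L=\lfloor \log M\rfloor$. Let $Y\subseteq S$ be nonempty and let $0\le t\le L$ be an integer. A set $A\subseteq S\setminus Y$ is a {\em $t$-anchor} for $Y$ if
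\begin{itemize}
\item $A\cup\{y\}$ is metric for every $y\in Y$; and
\item for each $a\in A$ there is an integer $q\ge 1$ such that $q2^t\le r(a,y)<(q+1)2^t$ for all $y\in Y$.
\end{itemize}
Every anchor has cardinality at most $k-2$, and a $t$-anchor for $Y$ is also a $t$-anchor for every nonempty subset of $Y$.

A {\em profile} of $Y$ is a sequence $d_0\ge d_1\ge\cdots\ge d_L$ such that $Y$ has a $t$-anchor of cardinality $d_t$ for each $t$. The all-zero sequence is a profile of $S$. Choose a nonempty set $Y$ and a profile of $Y$ to maximize
$$|Y|\cdot 2^{(k+2)(d_0+\cdots+d_L)}.$$
This maximum is at least $|S|$. Since $2^{L+1}\le 2M$, it follows that $|Y|\ge |S|/(2M)^{k^2-4}\ge 2$.

Fix $v\in Y$, and for $0\le t\le L$ let $Y_t$ be the set of $y\in Y\setminus\{v\}$ with $2^t\le r(v,y)<2^{t+1}$. Let $g_t$ be the number of $u\in\{0,\ldots,t\}$ with $d_u=d_t$. The profile takes at most $k-1$ values, each on an interval, and so $\sum_t 2^{-g_t}<k$. Hence we may choose $t$ such that, writing $g=g_t$,
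$$|Y_t|\ge 2^{-g}(|Y|-1)/k\ge 2^{-g}|Y|/(2k).$$
Let $A$ be a $t$-anchor for $Y$ of cardinality $d_t$, and let $A'=A\cup\{v\}$.

\medskip\noindent
(1) {\em $A'$ is a $t$-anchor for $Y_t$.}

\medskip\noindent
The second condition holds for $v$ with $q=1$. For the first, we need only check the triples $\{a,v,y\}$ with $a\in A$ and $y\in Y_t$. Since $v,y\in Y$, we have
$$|r(a,v)-r(a,y)|<2^t\le r(v,y)<2^{t+1}\le r(a,v)+r(a,y),$$
which gives all three inequalities. This proves (1).

\medskip\noindent
(2) {\em There exists $Y'\subseteq Y_t$ with $|Y'|\ge 2^{-(k+1)g}|Y|$, such that $A'$ is a $u$-anchor for $Y'$ for all $u$ with $t-g<u\le t$.}

\medskip\noindent
For each $a\in A'$, divide the corresponding interval $[q2^t,(q+1)2^t)$ into $2^{g-1}$ equal half-open intervals. Since $|A'|\le k$, there exists $Y'\subseteq Y_t$ with
$$|Y'|\ge 2^{-k(g-1)}|Y_t|\ge 2^{-(k+1)g}|Y|$$
such that, for each $a\in A'$, all the values $r(a,y)$ with $y\in Y'$ lie in one of these smaller intervals. For $t-g<u\le t$, these values therefore lie in a single interval $[q'2^u,(q'+1)2^u)$ with $q'$ an integer. Moreover $q'\ge 1$, because they are at least $2^t$. This proves (2).

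\medskip
The indices $u$ with $t-g<u\le t$ are the first $g$ indices at which the profile takes the value $d_t$. So if we increase $d_u$ by one for each of them, the sequence remains nonincreasing, and by (2) it is a profile of $Y'$. The quantity we maximized is multiplied by at least $2^{-(k+1)g}2^{(k+2)g}>1$, a contradiction. This proves \ref{metric}.~\bbox

\section{Expansion between blocks}

Now we prove \ref{upper} and \ref{sparse}. We will divide the graph into blocks, and assign to each pair of blocks a number measuring the expansion between them. If a short induced path is missing from some blocks, then these numbers violate the triangle inequality, and so \ref{metric} provides blocks from which no such path is missing.

Two of the steps are borrowed. We first shrink the blocks until every path that is present survives all small deletions. This is a version of the ``support-invariance'' of~\cite{pure1,pure4}, with smaller deletions so that we can afford many blocks. We then use it to embed one component at a time, as in~\cite{pure10}. For a set $X$ of vertices, $N(X)$ denotes the set of vertices with a neighbour in $X$.

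\begin{thm}\label{embed}
Let $T$ be an ordered forest with $k\ge 3$ vertices, let $G$ be an ordered graph with $n\ge 3$ vertices, and let
$$m=(2\lceil \log n\rceil)^{k^2},\qquad D=\frac{n}{20km^5}.$$
Suppose that every vertex of $G$ has degree less than $D$, and every anticomplete pair has size less than $D$. Suppose also that either
\begin{itemize}
\item every component of $T$ has at most three vertices; or
\item $G$ is triangle-free, and every component of $T$ is a star or a path with at most four vertices.
\end{itemize}
Then $G$ contains $T$.
\end{thm}
\Proof
If $D\le 1$ then $G$ has no edges, and two vertices form an anticomplete pair of size at least $D$. So $D>1$. Choose disjoint intervals $B_1<\cdots<B_m$ of $V(G)$, each of cardinality $\lfloor n/m\rfloor\ge 10km^4D$. We call them {\em blocks}, and keep the same names as we delete vertices from them.

A {\em route} is a sequence $(i_1,\ldots,i_s)$ of distinct members of $\{1,\ldots,m\}$, where $s\in\{3,4\}$. It is {\em open} if $G$ has an induced path with successive vertices in $B_{i_1},\ldots,B_{i_s}$. Initially let $Z_{ij}=\emptyset$ for all distinct $i,j$. We perform the following operations for as long as either is possible:
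\begin{itemize}
\item If an open route can be made not open by deleting at most $kD$ vertices from each of its blocks, delete these vertices.
\item If $i\ne j$ and some $X\subseteq B_i$ satisfies $0<|X|<D$ and $|N(X)\cap B_j|<2|X|$, move $X$ from $B_i$ to $Z_{ij}$.
\end{itemize}
Each operation deletes a vertex from some block, so the process terminates.

\medskip\noindent
(1) {\em At the end, every block has cardinality at least $8kD$.}

\medskip\noindent
There are at most $m^4$ routes, and the first operation is applied at most once to each. So as long as every $Z_{ij}$ has cardinality less than $2D$, every block has cardinality at least
$$10km^4D-km^4D-2mD\ge 8kD.$$
It therefore suffices to show that no $|Z_{ij}|$ ever reaches $D$. Consider the first moment when one does. All these sets still have cardinality less than $2D$, and so $|B_j|\ge 8kD$. Since blocks only shrink, $|N(Z_{ij})\cap B_j|\le 2|Z_{ij}|<4D$. But then $Z_{ij}$ and $B_j\setminus N(Z_{ij})$ form an anticomplete pair of size at least $D$, a contradiction. This proves (1).

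\medskip
From now on the blocks are fixed. For distinct $i,j$, let $r(i,j)$ be the largest real number $r$ such that
$$|N(X)\cap B_j|\ge \min(2^r|X|,D)\quad\text{for all }X\subseteq B_i,$$
and such that the same holds with $i,j$ exchanged.

The value $r=1$ satisfies these conditions. For $|X|<D$ this is because the second operation is not possible. For $|X|\ge D$ it is because fewer than $D$ vertices of $B_j$ have no neighbour in $X$. On the other hand, taking $|X|=1$ shows that every such $r$ satisfies $2^r<D$. Thus $r(i,j)$ is well-defined, and $1\le r(i,j)\le \log n$.

\medskip\noindent
(2) {\em Let $(i_1,\ldots,i_s)$ be a route that is not open, where either $s=3$ or $G$ is triangle-free. Then
$$r(i_1,i_s)\ge r(i_1,i_2)+\cdots+r(i_{s-1},i_s).$$}
\noindent
Let $R$ be the sum on the right. Let $X_1\subseteq B_{i_1}$, and define $X_{a+1}=N(X_a)\cap B_{i_{a+1}}$ for $1\le a<s$. Applying the definition of $r$ at each step gives $|X_s|\ge \min(2^R|X_1|,D)$.

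Every $x_s\in X_s$ is the end of a path $x_1,\ldots,x_s$ with $x_a\in X_a$ for each $a$. This path is not induced, and its only possible chord is $x_1x_s$. Hence $X_s\subseteq N(X_1)$. The same argument applies to the reversed route. This proves (2).

\medskip
By \ref{metric}, there is a metric set of indices $j_1<\cdots<j_k$. By (2), every route with three terms from this set is open; and if $G$ is triangle-free, so is every route with four terms from this set.

We will embed the $a$th vertex of $T$ in $B_{j_a}$ for each $a$, dealing with the components of $T$ in turn. Let $C$ be the next component. For each vertex of $C$, call a vertex of its block {\em available} if it has no neighbour among the vertices already embedded. Fewer than $kD$ vertices of each of these blocks are unavailable, and so by (1), more than $kD$ are available.

Suppose that $C$ is a path with three or four vertices. The corresponding route is open, and since the first operation is not possible, it stays open when the unavailable vertices are deleted. So we can embed $C$ using available vertices.

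Otherwise, $C$ is a single vertex, an edge, or a star with at least three leaves. Choose a centre for $C$. For each other vertex of $C$, fewer than $D$ vertices in the block of the centre have no available neighbour in the block of that vertex. So some available vertex in the block of the centre has an available neighbour in each of the other blocks. These neighbours are pairwise nonadjacent, because if there is more than one then $G$ is triangle-free. Again we can embed $C$.

When all components have been embedded, we have an induced copy of $T$ with the correct order. This proves \ref{embed}.~\bbox

\noindent{\bf Proof of \ref{upper} and \ref{sparse}.}\ \
Let $G$ be as in either theorem, let $D$ be as in \ref{embed}, and let $\vare=4^{-5k^2}/(60k)$. Since $m\le (4\log n)^{k^2}$, we have $D/3\ge \vare n/(\log n)^{5k^2}$. By \ref{embed}, $G$ has a vertex of degree at least $D$ or an anticomplete pair of size at least $D$. This proves \ref{sparse}.

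For \ref{upper}, it remains to find an anticomplete pair of size at least $D/3$ when $G$ is triangle-free and some vertex has degree at least $D$. If $D\ge 2$, we divide its neighbourhood, which is a stable set, as evenly as possible into two parts. If $D<2$, any two nonadjacent vertices will do. This proves \ref{upper}.~\bbox

\begin{thebibliography}{99}

\bibitem{pure1} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. I. Trees and linear anticomplete pairs'', {\em Advances in Mathematics} {\bf 375} (2020), 107396.

\bibitem{pure10} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. X. Tournaments and the strong Erd\H{o}s-Hajnal property'', {\em European J. Combinatorics} {\bf 115} (2024), 103786.

\bibitem{erdos} P. Erd\H{o}s, ``Graph theory and probability'', {\em Canadian J. Math.} {\bf 11} (1959), 34--38.

\bibitem{es} P. Erd\H{o}s and G. Szekeres, ``A combinatorial problem in geometry'', {\em Compositio Math.} {\bf 2} (1935), 463--470.

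\bibitem{fox} J. Fox, ``A bipartite analogue of Dilworth's theorem'', {\em Order} {\bf 23} (2006), 197--209.

\bibitem{gjs} L. Gishboliner, Z. Jin and B. Sudakov, ``Ramsey problems for monotone paths in graphs and hypergraphs'', {\em Combinatorica} {\bf 44} (2024).

\bibitem{kt} D. Kor\'andi and I. Tomon, ``Improved Ramsey-type results for comparability graphs'', {\em Combinatorics, Probability and Computing} {\bf 29} (2020), 747--756.

\bibitem{pt1} J. Pach and I. Tomon, ``Ordered graphs and large bi-cliques in intersection graphs of curves'', {\em European J. Combinatorics} {\bf 82} (2019); arXiv:1902.09810.

\bibitem{pt2} J. Pach and I. Tomon, ``Erd\H{o}s-Hajnal-type results for ordered paths'', arXiv:2004.04594.

\bibitem{pure4} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. IV. Trees in bipartite graphs'', {\em J. Combinatorial Theory, Ser. B} {\bf 161} (2023), 120--146.

\bibitem{pure6} A. Scott, P. Seymour and S. Spirkl, ``Pure pairs. VI. Excluding an ordered tree'', {\em SIAM J. Discrete Math.} {\bf 36} (2022); arXiv:2009.10671.

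\end{thebibliography}
\end{document}
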